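\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\LP}{LP}
\newcommand{\defv}[1]{\textbf{\textit{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Polycylinders over higher-dimensional bases]{On the densest packing of polycylinders over higher-dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By lifting an auxiliary function to the ambient space, the bound of H. Cohn and N. Elkies is extended to polycylinders $\D^k\times\R^n$ in arbitrary position. For every $n$, the optimal density is $\pi^4/384$ when $k=8$ and $\pi^{12}/12!$ when $k=24$, and the optimal periodic packing is unique. Parallel packings are not optimal for every convex base: there is a convex polytope $K$ that does not tile $\R^6$ although $K\times\R^2$ tiles $\R^8$.
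\end{abstract}

\maketitle

\section{Introduction}

A. Bezdek and W. Kuperberg \cite{BK90} proved that congruent infinite circular cylinders pack $\R^3$ no more densely than disks pack the plane. W. Kusner \cite{Kus14} extended their theorem to $\D^2\times\R^n$ for all $n$. These are instances of the identity
\begin{equation}\label{identity}
\delta^+(K\times\R^n)=\delta^+(K),
\end{equation}
which says that nothing is gained by allowing cylinders over $K$ to point in different directions. For a ball $K=\D^k$ with $k\ge3$ and $n\ge1$, the method of G. Fejes T\'oth and W. Kuperberg \cite{FTK93} gives Blichfeldt's upper bound, and no exact value seems to have been known.

This article shows that the linear programming bound for $\D^k$ holds unchanged for $\D^k\times\R^n$ (Theorem \ref{lp}). That proves \eqref{identity} for $\D^8$ and $\D^{24}$ and every $n$ (Theorem \ref{sharp}), and determines the optimal packings (Theorem \ref{unique}). The identity is then disproved for general convex bodies (Theorem \ref{counter}). Earlier examples of products that pack better than their factors suggest, namely the finite cylinders discussed in \cite{BK10} and the products of N. Gargava \cite{Gar26}, are bounded bodies. For balls of the remaining dimensions, including $k=3$, the identity is not decided here.

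\subsection{Objects considered}
The notation follows \cite{Kus14}. Write $\mathbb{B}^k$ and $\D^k$ for the open and the closed unit ball, $\omega_k$ for their volume, and $\mathbb{I}$ for $[0,1]$. Throughout, $N=k+n$.

\begin{definition}
A \defv{polycylinder} is a subset of\, $\R^N$ isometric to $\D^k\times\R^n$. It is the closed unit neighborhood of an $n$-flat, its \defv{core}.
\end{definition}

\begin{definition}
A \defv{packing} by a set $C\subset\R^N$ is a family $\mathscr{C}$ of isometric copies of $C$ whose interiors do not meet. It is a \defv{tiling} if it covers $\R^N$, and \defv{periodic} if it is invariant under a lattice of rank $N$.
\end{definition}

\begin{definition}
The \defv{upper density} of a packing is
\[
\delta^+(\mathscr{C})=\limsup_{r\to\infty}\frac{\Vol(\mathscr{C}\cap r\mathbb{B}^N)}{\Vol(r\mathbb{B}^N)}.
\]
Its supremum over the packings by $C$ is written $\delta^+(C)$.
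\end{definition}

Products of periodic packings with $\R^n$ show that the left side of \eqref{identity} is never smaller than the right.

\section{Extending a bound of Cohn and Elkies}

This section recalls the linear programming bound and carries it over to polycylinders.

\subsection{Background}
The Fourier transform is normalized by $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx$. A radial function is also regarded as a function of the radius.

\begin{definition}
An \defv{auxiliary function} on $\R^k$ is a real radial Schwartz function $f$ with $f(x)\le0$ for $|x|\ge2$, $\widehat f\ge0$ and $\widehat f(0)>0$. Let $\LP_k$ be the infimum of\, $\omega_kf(0)/\widehat f(0)$ over all of them.
\end{definition}

\begin{theorem}[Cohn--Elkies \cite{CE03}]
$\delta^+(\D^k)\le\LP_k$.
\end{theorem}

The infimum is the same if $f$ is only required to be continuous and integrable. Indeed, one may multiply such an $f$ by a wide Gaussian, convolve with a narrow nonnegative positive definite bump, and rescale.

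\begin{theorem}[Viazovska \cite{Via17}; Cohn--Kumar--Miller--Radchenko--Viazovska \cite{CKMRV}]\label{magic}
Let $(k,s)$ be $(8,1/\sqrt2)$ or $(24,1)$. There is an auxiliary function on $\R^k$ with $f(0)/\widehat f(0)=s^k$, each of whose zeros with $|x|\ge2$ satisfies $|sx|^2\in2\Z$.
\end{theorem}

The resulting bounds $\pi^4/384$ and $\pi^{12}/12!$ are the densities of the $E_8$ and Leech lattice packings.

\subsection{Lifting an auxiliary function}
Fix an auxiliary function $f$ on $\R^k$. Implied constants depend only on $f$ and $N$ unless stated otherwise. The first lemma is the classical projection-slice theorem. Its use here is that one kernel serves flats of all directions.

\begin{lemma}\label{lift}
There is a real radial Schwartz function $F$ on $\R^N$ with $\widehat F\ge0$ and $\widehat F(0)=\widehat f(0)$ such that, for every $n$-flat $a$ and every point $x$,
\[
\int_aF(x-y)\,dy=f(d(x,a)).
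\]
\end{lemma}

\begin{proof}
The restriction of $\widehat f$ to a line through the origin is an even Schwartz function, and so a smooth function of the square of the variable \cite{Whi43}. Thus $\widehat F(\xi)=\widehat f(|\xi|)$ defines a real radial Schwartz function $F$ on $\R^N$. By invariance under isometries, take $a=\{0\}\times\R^n$. The function $u\mapsto\int_{\R^n}F(u,v)\,dv$ on $\R^k$ has Fourier transform $\widehat F(\eta,0)=\widehat f(\eta)$, so it is $f$.
\end{proof}

\begin{lemma}\label{posdef}
Let $\mu$ be a measure on $\R^N$ with mass at most $A$ in each unit ball. Let $B$ be a ball of radius $r\ge1$ and put $\rho=\mu(B)/\Vol(B)$. Then
\[
\frac1{\Vol(B)}\int_BF*\mu\,d\mu\ \ge\ \widehat f(0)\rho^2-O_A(1/r).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be Lebesgue measure. If $\nu,\nu'\in\{\mu,\lambda\}$, then
\[
\int_B\int_{\R^N\smallsetminus B}|F(x-y)|\,d\nu'(y)\,d\nu(x)=O_A(r^{N-1}).
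\]
This holds because the inner integral is $O_A((1+d(x,\partial B))^{-2})$, and each concentric shell of unit thickness in $B$ has mass $O_A(r^{N-1})$.

Since $\widehat F\ge0$, the integral of $F(x-y)$ over $B\times B$ against $(\mu-\rho\lambda)\otimes(\mu-\rho\lambda)$ is nonnegative. Expand it and extend one integration in each term to $\R^N$, choosing the Lebesgue integration in the mixed terms. As $\rho=O_A(1)$, this gives
\[
0\le\int_BF*\mu\,d\mu-2\rho\widehat f(0)\mu(B)+\rho^2\widehat f(0)\Vol(B)+O_A(r^{N-1}).\qedhere
\]
\end{proof}

\subsection{Linear programming bound for polycylinders}
The cores $a_i$ of a polycylinder packing $\mathscr{C}$ are at mutual distance at least $2$.

\begin{definition}
The \defv{core measure} $\mu$ is $n$-dimensional volume on the union of the cores. The \defv{defect} at a point $x$ of $a_i$ is
\[
D(x)=-\sum_{j\ne i}f(d(x,a_j)).
\]
\end{definition}

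Every term contributes nonnegatively to $D$, and Lemma \ref{lift} gives $F*\mu=f(0)-D$ on the cores. Each polycylinder is the union of the unit $k$-balls normal to its core. So for concentric balls $B_r$ of radius $r$,
\begin{equation}\label{compare}
\omega_k\,\mu(B_{r-1})\le\Vol(\mathscr{C}\cap B_r)\le\omega_k\,\mu(B_{r+1}).
\end{equation}
In particular, $\mu$ has uniformly bounded mass in unit balls. Lemma \ref{posdef} becomes
\begin{equation}\label{master}
\widehat f(0)\rho^2+\frac1{\Vol(B)}\int_BD\,d\mu\ \le\ f(0)\rho+O(1/r).
\end{equation}
Since $D\ge0$ and $f(0)>0$, it follows that $\rho\le f(0)/\widehat f(0)+O(1/r)$. With \eqref{compare}, this proves

\begin{theorem}\label{lp}
$\delta^+(\D^k\times\R^n)\le\LP_k$ for all $k\ge1$ and $n\ge0$.
\end{theorem}

\begin{remark}
H. Cohn and Y. Zhao \cite{CZ14} showed that $\LP_k\le2^{-(0.599+o(1))k}$, and the exponent $0.6044\dots$ is announced in \cite{Ope26a}. These bounds now hold for polycylinders uniformly in $n$, where Blichfeldt's exponent is $1/2$. The equality $\LP_2=\pi/\sqrt{12}$ announced in \cite{Ope26b} makes Kusner's theorem a special case of Theorem \ref{lp}. Neither announcement is used below.
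\end{remark}

The argument also applies to long bounded polycylinders. For cylinders in $\R^3$, an estimate of the following kind is due to Kusner \cite{Kus13}.

\begin{theorem}\label{finite}
For $n\ge1$ and $t\ge3$,
\[
\delta^+(\D^k\times t\mathbb{I}^n)\le\omega_kf(0)/\widehat f(0)+O(1/t).
\]
\end{theorem}

\begin{proof}
Each body of a packing contains the unit neighborhood of a central $n$-cube $c_j$ of side $t-2$, so these cubes are at mutual distance at least $2$. Let $\mu_j$ be $n$-volume on $c_j$, and let $\mu=\sum\mu_j$, summed over the bodies contained in a large ball $B$.

Let $e_j(x)$ be the distance from $x$ to the relative boundary of $c_j$. Suppose the projection of $x$ to the flat spanned by $c_j$ lies in $c_j$. Then the rest of that flat is at distance at least $e_j(x)$ from $x$, and Lemma \ref{lift} gives
\[
F*\mu_j(x)=f(d(x,c_j))+O\big((1+e_j(x))^{-N-1}\big).
\]
For any other $x$, all of $c_j$ is at distance at least $e_j(x)$, and the error term alone bounds $F*\mu_j(x)$. The relative boundary is covered by $O(t^{n-1})$ unit balls, so the error term has $\mu$-integral $O(t^{n-1})$. Summing over $j$,
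\[
\int_BF*\mu\,d\mu\le(f(0)+O(1/t))\,\mu(B).
\]
The bodies in $B$ have total volume $\omega_k(t/(t-2))^n\mu(B)$. Apply Lemma \ref{posdef} and let $B$ grow.
\end{proof}

\section{Results for balls}

\subsection{Sharp densities}

\begin{definition}
For $k=8$ or $24$, a polycylinder packing is \defv{standard} if it is isometric to the product of\, $\R^n$ with the $E_8$ or Leech lattice packing of unit balls, respectively.
\end{definition}

A standard packing attains the bound given by Theorems \ref{magic} and \ref{lp}. Hence

\begin{theorem}\label{sharp}
For every $n\ge0$,
\[
\delta^+(\D^8\times\R^n)=\frac{\pi^4}{384}
\qquad\text{and}\qquad
\delta^+(\D^{24}\times\R^n)=\frac{\pi^{12}}{12!}.
\]
\end{theorem}

\subsection{Uniqueness}
Deleting a polycylinder does not change the density, so uniqueness has to be understood statistically, as in \cite{BHRS}. Topologize the set of all polycylinder packings, including the empty one, by vague convergence of core measures. A bounded number of cores meet any given ball, so this space is compact and metrizable. The lattice step in the next proof is that of \cite[\S8]{CE03}.

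\begin{theorem}\label{unique}
Let $k=8$ or $24$. Suppose that $r_m\to\infty$ and that the density of $\mathscr{C}$ in $r_m\mathbb{B}^N$ tends to the optimal value. Then, for every neighborhood $\mathcal U$ of the set of standard packings, the proportion of $x\in r_m\mathbb{B}^N$ with $\mathscr{C}-x\in\mathcal U$ tends to $1$. Every periodic packing of optimal density is standard.
\end{theorem}

\begin{proof}
Let $P$ be a weak limit point of the distributions of $\mathscr{C}-x$, with $x$ uniform in $r_m\mathbb{B}^N$. It is translation invariant, and for periodic $\mathscr{C}$ it is carried by the translates of $\mathscr{C}$. Both claims follow once $P$-almost every packing is shown to be standard.

Take $f$ and $s$ from Theorem \ref{magic}. Let $\psi\ge0$ be continuous, compactly supported and of integral $1$. The quantities $\int\psi\,d\mu$ and $\int\psi D\,d\mu=\int\psi\,(f(0)-F*\mu)\,d\mu$ are continuous functions of the packing. By \eqref{compare} and \eqref{master}, their $P$-means are $s^k$ and $0$. As $D$ is continuous on the cores, almost surely it vanishes identically. By the ergodic theorem, the core density $\lim\mu(r\mathbb{B}^N)/\Vol(r\mathbb{B}^N)$ exists almost surely and has mean $s^k$. It never exceeds $s^k$, so almost surely it equals $s^k$.

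Consider a packing with these two properties. For $i\ne j$, the function $d(\,\cdot\,,a_j)$ on $a_i$ takes its values among the zeros of $f$ in $[2,\infty)$. These are isolated, so the function is constant, and $a_i$ is parallel to $a_j$. After an isometry the cores form $Y\times\R^n$ with $0\in Y\subset\R^k$.

All squared distances in $sY$ are even integers. Therefore $sY$ generates an even lattice $\Lambda$, of full rank because the density is positive. The flats $s^{-1}\Lambda\times\R^n$ have density $s^k/\operatorname{covol}(\Lambda)\le s^k$. Hence $\Lambda$ is unimodular, and those flats that are not cores have density zero. A nonzero vector of $\Lambda$ shorter than $2s$ would force at least half of the flats to be missing, so there is none. By the uniqueness of the even unimodular lattice in rank $8$, and of the one without roots in rank $24$ \cite{CS99}, $\Lambda$ is the $E_8$ or Leech lattice.

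Finally, the missing flats are determined by the packing. They carry a stationary random measure of density zero, and such a measure vanishes almost surely.
\end{proof}

\begin{remark}
For $k=3$, the computations of \cite{CE03} and Theorem \ref{lp} leave the range $\pi/\sqrt{18}\le\delta^+(\D^3\times\R^n)\le0.7798$.

For any $k$, a packing denser than $\delta^+(\D^k)$ needs at least three directions. Suppose there are only two, with normal spaces $U$ and $V$. The distance between nonparallel cores is then the distance between their projections to $U\cap V$. Apply to the second family an orthogonal map that fixes $U\cap V$ pointwise and takes $V$ to $U$. The result is a parallel packing of the same density.
\end{remark}

\section{Results for convex bases}

This section constructs a counterexample to \eqref{identity}. The base is a slightly sheared product of three quadrilaterals. Its cylinders are arranged according to a partition of the vertices of the $4$-cube into eight edges, no two of which form a square face. That partition is known; see \cite{FHK23} for the subject. The obstruction in $\R^6$ is modeled on the twin pairs of Keller's cube tiling problem \cite{Per40}.

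\subsection{A quadrilateral}
Fix a convex quadrilateral $Q$ whose four side lengths are distinct and whose angles $\theta_1,\dots,\theta_4$ are linearly independent over $\mathbb{Q}$. Then $Q$ has no symmetries, and no two of its sides are parallel or perpendicular. Since $\sum\theta_i=2\pi$, the following holds.

\begin{itemize}
\item[(A)] If angles taken from $\{\theta_1,\dots,\theta_4,\pi/2,\pi\}$ add up to $2\pi$ and include some $\theta_i$, then they are exactly $\theta_1,\dots,\theta_4$.
\end{itemize}

The half-turns about the midpoints of the sides generate a group $G$. The images of $Q$ under $G$ are the \emph{cells} of the familiar tiling $\mathcal Q$ of the plane. Translates of $Q$ are called black and the other cells white; cells with a common edge have opposite colors. The four edges at a vertex are translates of the four sides of $Q$. Put the origin at the midpoint of a side, so that $x\mapsto-x$ exchanges the colors.

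\begin{lemma}\label{union}
Let $E$ be a nonempty proper subset of the plane that is a union of cells of $\mathcal Q$. Then $\partial E$ contains two nonparallel edges, and $E$ is not a union of cells of any other isometric copy of $\mathcal Q$.
\end{lemma}

\begin{proof}
At each vertex on $\partial E$ there are at least two boundary edges, and no two are parallel. So the boundary edges are the maximal segments of $\partial E$, and a second copy would share with $\mathcal Q$ two edges $e,e'$ at a common vertex. As $G$ is transitive on oriented edges of a given length, that copy would be the mirror image of $\mathcal Q$ in the line of $e$. Then $e'$ and its mirror image would be two edges of $\mathcal Q$ of equal length at one vertex, which is impossible.
\end{proof}

\subsection{A tiling by cylinders}
Let $J$ be the rotation of $\R^2$ by $\pi/2$ and $M$ a real $2\times2$ matrix. For $d\in\Z/8$ other than $0$ and $4$, define
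\[
\Gamma_1=M,\qquad\Gamma_2=J,\qquad\Gamma_3=-M^{\mathsf T},\qquad\Gamma_{d+4}=-\Gamma_d.
\]
Then $\Gamma_{-d}=\Gamma_d^{\mathsf T}$. Choose $M$ with the following property.

\begin{itemize}
\item[(B)] If $u$ is a unit vector along a side of $Q$ and $w$ is a unit normal of a side of $Q$, then the six numbers $u^{\mathsf T}\Gamma_dw$ are distinct.
\end{itemize}

A generic $M$ will do, since no difference of two of these numbers vanishes identically in $M$. Indeed, $u^{\mathsf T}Jw\ne0$ because no two sides are perpendicular. The form $u^{\mathsf T}(M-M^{\mathsf T})w$ is nonzero at $M=J$, and $u^{\mathsf T}(M+M^{\mathsf T})w$ is nonzero at $M=uw^{\mathsf T}$. The other differences are visibly nonconstant.

Let $S=\{0,1,3\}\subset\Z/8$. Every residue other than $0$ and $4$ is a difference of two elements of $S$ in exactly one way.

\begin{definition}
For small $\eps\ge0$, let
\[
K_\eps=\bigcap_{r\in S}\phi_r^{-1}(Q)\subset\R^6,
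\]
where the $\phi_r:\R^6\to\R^2$ are affine maps whose linear parts $A_r$ satisfy
\begin{equation}\label{gram}
A_rA_r^{\mathsf T}=I,\qquad A_rA_{r'}^{\mathsf T}=\eps\,\Gamma_{r'-r}\quad(r'-r\ne0,4).
\end{equation}
The map $\phi_r$ is the \defv{chart} with \defv{role} $r$. Its \defv{plane} is the row space of $A_r$.
\end{definition}

The six rows form a basis with prescribed Gram matrix, so the convex polytope $K_\eps$ is determined up to isometry. In particular, $K_0$ is the orthogonal product $Q\times Q\times Q$.

\begin{lemma}\label{tiles}
For small $\eps$, the cylinder $K_\eps\times\R^2$ tiles $\R^8$.
\end{lemma}

\begin{proof}
With $r,r'$ ranging over $0,1,2,3$, the right sides of \eqref{gram} form a positive definite $8\times8$ matrix. So there are linear maps $A_0,\dots,A_3:\R^8\to\R^2$ satisfying \eqref{gram}. Put $A_{r+4}=-A_r$. Then \eqref{gram} holds for indices in $\Z/8$ and is invariant under shifting them.

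For $t\in\Z/8$, let $E_t$ be the set of $x$ for which $A_tx$, $A_{t+1}x$ and $A_{t+3}x$ are all black. It is tiled by copies of $K_\eps\times\R^2$, one for each triple of black cells.

For almost every $x$, the points $A_0x,\dots,A_3x$ have one of $16$ colorings, and each $E_t$ accounts for two of these. If $t\ne t'$, then $t'+r'=t+r+4$ for some $r,r'\in S$, so no coloring belongs to both $E_t$ and $E_{t'}$. The eight sets therefore account for every coloring exactly once.
\end{proof}

\subsection{The limit tiling}
Suppose, for a contradiction, that $K_\eps$ tiles $\R^6$ for a sequence of positive $\eps$ tending to $0$. Along a subsequence, these tilings converge to a tiling by $K_0$. That is, each limit tile $T$ has approximating tiles $T^\eps$ whose charts converge to those of $T$, role by role. Each compact set is eventually covered by the $T^\eps$ for which $T$ meets it. From now on, \emph{tile} means a tile of the limit tiling. Its three planes are mutually orthogonal, and its dihedral angles are the $\theta_i$ and $\pi/2$.

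In any of these tilings, call a point of a ridge (a $4$-dimensional face) \emph{regular} if every polytope through it is locally a half-space or a wedge about that ridge. The angles at a regular point add up to $2\pi$. The irregular points lie in countably many $3$-flats.

\begin{definition}
The \defv{pattern} of a chart $\phi$ of a tile is its approximating sequence $(\phi^\eps)$. Two sequences give the same pattern if ${\phi'}^\eps=g\circ\phi^\eps$ for a fixed $g\in G$ and all small $\eps$.
\end{definition}

A pattern determines the planes $X^\eps$ of the charts $\phi^\eps$ for small $\eps$, their limit $X$, and a copy of $\mathcal Q$ in $X$. A tile carrying the pattern projects orthogonally onto a cell of this copy. The linear part of its chart takes one of two opposite values, according to the color of that cell.

\begin{lemma}\label{plane}
The union of the tiles carrying a pattern with plane $X$ is invariant under translation by $X$.
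\end{lemma}

\begin{proof}
Let $T$ carry the pattern. For almost every $p\in T$, the flat $p+X$ avoids the irregular points and enters the interior of every tile it meets. It suffices to cover such a flat by tiles carrying the pattern.

A tile that has $X$ as a plane and meets the flat does so in a copy of $Q$. By (A), each vertex of this copy lies in exactly four tiles, with angles $\theta_1,\dots,\theta_4$. All four then have $X$ as a plane. In particular, no vertex of one copy lies inside an edge of another, so each edge is shared in full by two copies. The copies therefore cover the flat. Neighbors are related by the half-turn about the midpoint of their common edge, since the only alternative is a reflection, which would repeat an angle at a vertex.

It remains to see that neighbors have the same pattern. Let their charts be $\phi$ and $\phi'=g\circ\phi$ with $g\in G$, and let $q$ be a common vertex in the flat. For small $\eps$, a fixed ball about $q$ is tiled by four approximating tiles. Within the ball they are wedges, with angles exactly $\theta_1,\dots,\theta_4$. By (A), applied at a regular point of one ridge, the four ridges coincide. Hence ${\phi'}^\eps=g^\eps\circ\phi^\eps$ for an isometry $g^\eps$ of $\R^2$. The two wedges are consecutive, so $g^\eps$ agrees with $g$ along a side of $Q$. As $g^\eps\to g$, eventually $g^\eps=g$.
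\end{proof}

Call two tiles \emph{adjacent} if their intersection is $5$-dimensional. By Lemma \ref{plane}, adjacent tiles share the pattern whose plane contains the normal of their intersection.

\subsection{Shears}
Number the planes of a tile $X_1,X_2,X_3$ in any order. Write $r_i$, $\sigma_i$ and $L_i$ for the role, the pattern and the linear part of the chart with plane $X_i$.

\begin{definition}
The \defv{shear} $b_{ij}$ of the tile is the bilinear form on $X_i\times X_j$ given by $b_{ij}(u,w)=(L_iu)^{\mathsf T}\,\Gamma_{r_j-r_i}\,(L_jw)$.
\end{definition}

The forms $b_{ij}$ and $b_{ji}$ are transposes. If $u^\eps\in X_i^\eps$ and $w^\eps\in X_j^\eps$ tend to $u$ and $w$, then \eqref{gram} gives
\begin{equation}\label{shear}
b_{ij}(u,w)=\lim\eps^{-1}\langle u^\eps,w^\eps\rangle.
\end{equation}
Thus $b_{ij}$ depends only on $\sigma_i$ and $\sigma_j$. The six matrices $\Gamma_d$ are distinct, which gives the following rule.

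\begin{itemize}
\item[(C)] Suppose two tiles have the same $X_i$, $X_j$, $L_j$ and $b_{ij}$. If their maps $L_i$ are equal, so are their values of $r_j-r_i$. If their maps $L_i$ are opposite, these values differ by $4$.
\end{itemize}

\begin{lemma}\label{twin}
No two tiles with the same three planes have opposite $L_1$ and the same $L_2$, $L_3$, $b_{12}$ and $b_{13}$.
\end{lemma}

\begin{proof}
By (C), both $r_2-r_1$ and $r_3-r_1$ would change by $4$, leaving $r_3-r_2$ unchanged. But $r_3-r_2$ determines all three roles.
\end{proof}

\subsection{Four-dimensional slices}

\begin{definition}
A \defv{$\{1,2\}$-slice} is a translate of $X_1\oplus X_2$ such that every tile meeting it has $X_1$ and $X_2$ as planes and has interior points on it. The slice has \defv{type $1$} if, almost everywhere on it, $L_2$ and $b_{12}$ are independent of the coordinate $x_1\in X_1$. Type $2$ and the other slices are defined by permuting indices.
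\end{definition}

\begin{lemma}\label{slice}
Every $\{1,2\}$-slice has type $1$ or type $2$.
\end{lemma}

\begin{proof}
By Lemma \ref{plane}, $\sigma_1$ is a function of $x_2$ and $\sigma_2$ is a function of $x_1$. Suppose that the patterns $\sigma_2$ induce two different copies of $\mathcal Q$ in $X_2$. Then $\sigma_1$ is constant on the cells of both, so it is constant by Lemma \ref{union}. Hence $L_1$ and $b_{12}$ depend only on $x_1$, and the slice has type $2$. The same argument applies with the indices exchanged.

In the remaining case, the tiles $T(c_1,c_2)$ on the slice correspond to pairs of cells from two fixed copies of $\mathcal Q$. Then $L_i$ depends only on $c_i$. Write $b(c_1,c_2)$ for the shear $b_{12}$. The main step is to show that, if each $c_i'$ shares an edge with $c_i$, then
\begin{equation}\label{either}
b(c_1',c_2)=b(c_1,c_2)\qquad\text{or}\qquad b(c_1,c_2')=b(c_1,c_2).
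\end{equation}

Let $q$ be the point of the slice given by the midpoints of the two common edges. A ball about $q$ is tiled by four approximating tiles, which are wedges there with angles tending to $\pi/2$. At a regular point of the ridge of $T^\eps(c_1,c_2)$, either all four wedges have that ridge, or exactly two do and they fill a half-space. In the second case they cannot tend to opposite quadrants. So $T^\eps(c_1',c_2)$ or $T^\eps(c_1,c_2')$ has the same ridge. By symmetry, assume that the first does for infinitely many $\eps$.

The tiles $T(c_1,c_2)$ and $T(c_1',c_2)$ share $\sigma_1$, and hence the planes $X_1^\eps$. Let $m^\eps\in X_1^\eps$ and $w^\eps$ be the outer unit normals of the wedge $T^\eps(c_1,c_2)$. Let $v^\eps$ be the outer unit normal of the wedge $T^\eps(c_1',c_2)$ that comes from its second chart. All three are orthogonal to the common ridge, so
\[
v^\eps=\kappa^\eps w^\eps+\tau^\eps m^\eps
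\]
for some scalars. Here $\kappa^\eps\to1$, because $v^\eps$ and $w^\eps$ have a common limit $w$ orthogonal to the limit of $m^\eps$. Take unit vectors $u^\eps\in X_1^\eps$ orthogonal to $m^\eps$, with limit $u$. Then $\langle u^\eps,v^\eps\rangle=\kappa^\eps\langle u^\eps,w^\eps\rangle$, and \eqref{shear} shows that the two shears agree at $(u,w)$. Let $L_1,L_2$ be the linear parts for $T(c_1,c_2)$. Both shears have the form $L_1^{\mathsf T}\Gamma_dL_2$ for some $d$. Also, $L_1u$ is along a side of $Q$ and $L_2w$ is normal to a side. By (B) the shears are equal, which proves \eqref{either}.

Now fix neighboring cells $c_2,c_2'$ and compare the functions $b(\,\cdot\,,c_2)$ and $b(\,\cdot\,,c_2')$. If they differ at $c_1$, then \eqref{either} shows that both keep their values at every neighbor of $c_1$. So the two functions are either identical or both constant. By connectedness, the functions $b(\,\cdot\,,c_2)$ are all constant or all identical. These cases are type $1$ and type $2$.
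\end{proof}

\begin{lemma}\label{common}
All tiles have the same three planes.
\end{lemma}

\begin{proof}
Fix a pattern with plane $X_1$. By Lemma \ref{plane}, the tiles carrying it fill a set $X_1\times R$ with $R\subset X_1^\perp$. For each cell $c$ of the pattern, the tiles over $c$ divide $R$ into copies of $Q\times Q$. Let $R_0$ be the closure of a component of the interior of $R$. Any two tiles in $c\times R_0$ are joined by a chain of adjacent tiles in $c\times R_0$, and consecutive ones share a second plane. So these tiles all have the same planes $X_1,X_2(c),X_3(c)$.

Suppose that $R_0=X_1^\perp$. For $x_1$ interior to $c$, the flat $x_1+X_1^\perp$ is then a $\{2,3\}$-slice, say of type $2$. On almost every translate of $X_2(c)$ in it, $L_3$ and $b_{23}$ are constant. So are $L_1$, $\sigma_1$ and $\sigma_2$, and therefore $b_{21}$. But $L_2$ changes sign, contrary to Lemma \ref{twin}.

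Thus $R_0$ has a boundary facet, with normal in $X_2(c)$, say. By Lemma \ref{plane}, a generic translate of $X_2(c)$ through this facet meets $R_0$ in a nonempty proper union of cells of a copy of $\mathcal Q$. By Lemma \ref{union}, $\partial R_0$ has two facet normals in $X_2(c)$ that are not parallel. They are not perpendicular either, by the choice of $Q$. For any other cell $c'$, each of them lies in $X_2(c')$ or $X_3(c')$, so both lie in the same one. Hence the unordered pair $\{X_2(c),X_3(c)\}$ does not depend on $c$.

Any two adjacent tiles lie in one such set $X_1\times R_0$, so they have the same planes. Chains of adjacent tiles connect the tiling.
\end{proof}

\subsection{The obstruction}
By Lemma \ref{common}, there are coordinates $(x_1,x_2,x_3)$ in $X_1\oplus X_2\oplus X_3$ common to all tiles, and almost every translate of $X_i\oplus X_j$ is a slice. Say that the pair $\{i,j\}$ \emph{uses} $i$ if the $\{i,j\}$-slices of type $i$ form a set of positive measure. By Lemma \ref{slice}, every pair uses one of its indices.

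If $\{1,2\}$ and $\{1,3\}$ both used $1$, Fubini's theorem would give a generic translate of $X_1$ on which $L_2$, $L_3$, $b_{12}$ and $b_{13}$ are constant. As $L_1$ changes sign there, this contradicts Lemma \ref{twin}. So no index is used twice, and each pair uses exactly one. After renumbering, almost every $\{1,2\}$-slice has type $1$ and almost every $\{2,3\}$-slice has type $2$.

Record the roles of a tile as a word $r_1r_2r_3$. Let $\alpha$ be the operation on the six words that adds $4$ to $r_2-r_1$, and $\beta$ the one that adds $4$ to $r_3-r_2$. These involutions arrange the words in a cycle of length six:
\[
013\overset{\alpha}{\longleftrightarrow}301\overset{\beta}{\longleftrightarrow}130\overset{\alpha}{\longleftrightarrow}310\overset{\beta}{\longleftrightarrow}103\overset{\alpha}{\longleftrightarrow}031\overset{\beta}{\longleftrightarrow}013.
\]
By (C), a generic change of $x_1$ applies $\alpha$ if $L_1$ changes sign, and otherwise preserves the word. Likewise, a generic change of $x_2$ applies $\beta$ if $L_2$ changes sign.

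In a generic $\{1,2\}$-slice, choose a generic closed path
\[
(x_1,x_2)\to(x_1',x_2)\to(x_1',x_2')\to(x_1,x_2')\to(x_1,x_2)
\]
such that $L_1$ changes sign in the first step and $L_2$ in the second. Since $L_2$ is independent of $x_1$, it also changes sign in the fourth step. The word therefore undergoes $\alpha,\beta,\alpha,\beta$ or $\alpha,\beta,\beta$. It moves four places or one place around the cycle, and cannot return to its initial value.

This contradiction shows that $K_\eps$ does not tile for small positive $\eps$. A convex body of packing density $1$ admits a tiling (see \cite[\S1]{BK10}). Together with Lemma \ref{tiles}, this gives

\begin{theorem}\label{counter}
For all sufficiently small $\eps>0$, the convex polytope $K_\eps\subset\R^6$ satisfies
\[
\delta^+(K_\eps)<1=\delta^+(K_\eps\times\R^n)\qquad\text{for every }n\ge2.
\]
\end{theorem}

\begin{corollary}
There is a convex polytope $K$ of dimension $6$ or $7$ for which \eqref{identity} fails for every $n\ge1$.
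\end{corollary}

\begin{proof}
Fix $\eps$ as in Theorem \ref{counter}. By Lemma \ref{tiles}, $(K_\eps\times t\mathbb{I})\times\R$ tiles $\R^8$ for every $t>0$. If some $K_\eps\times t\mathbb{I}$ does not tile $\R^7$, take it as $K$.

Otherwise, choose a tiling by $K_\eps\times t\mathbb{I}$ for each $t$. The points within any fixed distance of an end of a tile have upper density tending to $0$ as $t\to\infty$. Center these tilings at points farther and farther from all ends, and pass to a limit. The limit is a tiling by $K_\eps\times\R$, so $K=K_\eps$ will do.
\end{proof}

\end{document}
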